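# A short proof of photon number localization in nonrelativistic QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiroshima proved that the ground state $\psi$ of the massless Pauli–Fierz Hamiltonian without infrared cutoff lies in the domain of every power of the photon number $N$. He also proved that $\|N^s\psi(x)\|$ decays in $x$ at a rate independent of $s$. We give a short proof of both statements, with $N^s$ replaced by $e^{\beta N}$. The infrared problem is handled by one inequality, which says that boosting the electron cannot lower the energy below the ground state energy. The resulting photon number bound is explicit and does not depend on the external potential.

## 1. Setting and results

### 1.1 The model

Let $X=\mathbb R^3\times\{1,2\}$. We write $k$ both for a point of $X$ and for its momentum, and $\int dk$ includes the sum over polarizations. Put $\omega(k)=|k|$, and let $\varepsilon(k)\in\mathbb R^3$ be the unit polarization vector, so that $k\cdot\varepsilon(k)=0$.

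Let $\mathcal F$ be the boson Fock space over $L^2(X)$, and let
$$\mathcal H=L^2(\mathbb R^3;\mathcal F)=\bigoplus_{l\ge0}\mathcal H_l,\qquad \mathcal H_l=L^2_{\rm sym}\big(X^l;L^2(\mathbb R^3)\big).$$
The components of $u\in\mathcal H$ are written $u^{(l)}$. On $\mathcal H_l$, the number operator $N$ is multiplication by $l$, and the field energy $H_f$ is multiplication by $\omega(k_1)+\dots+\omega(k_l)$.

The charge $q\in\mathbb R$ is arbitrary. As in [H1], the form factor satisfies
$$\hat\varphi(-k)=\overline{\hat\varphi(k)},\qquad \hat\varphi/\omega,\ \sqrt\omega\,\hat\varphi\in L^2(\mathbb R^3).\tag{1}$$
The infrared condition $\hat\varphi/\omega^{3/2}\in L^2$ is not assumed. With $p=-i\nabla_x$, set
$$g(k)=\frac{q\,\hat\varphi(-k)}{\sqrt{2\omega(k)}},\qquad G(k)=g(k)\,e^{-ik\cdot x}\varepsilon(k),$$
$$A=\int\big(G(k)a^*(k)+\overline{G(k)}a(k)\big)\,dk,\qquad v=p-A.$$

We assume throughout that $V=V_+-V_-$, where $0\le V_+\in L^1_{\rm loc}$ and $V_-\ge0$ is form bounded by $\frac12p^2$ with relative bound less than $1$. The operators
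$$H=\tfrac12v^2+V+H_f,\qquad H_p=\tfrac12p^2+V$$
are defined by their quadratic forms. The form domain of $H$ is
$$\mathcal Q=D(|p|)\cap D(V_+^{1/2})\cap D(H_f^{1/2}).$$
A *ground state* is a unit vector $\psi$ with $H\psi=E\psi$, where $E=\inf\sigma(H)$.

For spatial decay we use the classes $V(m)$, $m=0,1,2,\dots$, of [H1]. A potential belongs to $V(m)$ if:

- $V_-$ is in the Kato class and $V_+$ is locally in the Kato class (this implies our standing assumption);
- $V=Z+W$, where $Z\in L^1_{\rm loc}$ is bounded below, $W\le0$, and $W\in L^r(\mathbb R^3)$ for some $3/2<r<\infty$;
- for $m\ge1$, $Z(x)\ge\gamma|x|^{2m}$ outside a compact set, with some $\gamma>0$; for $m=0$, $\liminf_{|x|\to\infty}Z(x)>E$.

### 1.2 What was known

**Theorem (Hiroshima [H1, Theorems 1.7 and 1.9]).** *Assume (1) and $V\in V(m)$. Assume also that $V$ is $\Delta$-bounded with relative bound less than $1$, and that $\inf\sigma_{\rm ess}(H_p)>\inf\sigma(H_p)$. Let $\psi$ be the ground state. Then:*

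*(a) $\psi\in D(N^s)$ for every $s\ge0$.*

*(b) There is $\delta>0$ such that, for every $s\ge0$ and some $D_s<\infty$,*
$$\|N^s\psi(x)\|_{\mathcal F}\le D_s\,e^{-\delta|x|^{m+1}}\quad\text{for a.e. }x.$$

In [H1, §1.4] Hiroshima also suggests that $\psi\in D(e^{\beta N})$ for some $\beta>0$, and leaves this open.

Existence of the ground state and the case $s=1/2$ of (a) are due to Bach, Fröhlich and Sigal [BFS] and to Griesemer, Lieb and Loss [GLL]. Later first-moment bounds in related settings appear in [BCVV, CLPT]. Exponential moments were known for the infrared regular Nelson model [BHLMS]. At small coupling and under further hypotheses, operator-theoretic renormalization gives convergent expansions of the Pauli–Fierz ground state [HH2]. I know of no proof of (a) and (b) in the above generality other than [H1], and of no earlier proof of the exponential moment in that generality.

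### 1.3 What is new

Define
$$h(k)=|g(k)|\sqrt{1+\omega(k)^{-1}},\qquad \mu=2\|h\|^2_{L^2(X)}=2q^2\big(\|\hat\varphi/\sqrt\omega\|^2+\|\hat\varphi/\omega\|^2\big).$$
By (1), $\mu$ is finite.

**Theorem 1.** *Let $\psi$ be any ground state. For every $n$ and almost every $(k_1,\dots,k_n)$,*
$$\|a(k_1)\cdots a(k_n)\psi\|\le\sqrt{2^n\,n!}\;h(k_1)\cdots h(k_n).\tag{2}$$
*Consequently, if $\beta\ge0$ and $\mu(e^{2\beta}-1)<1$, then*
$$\|e^{\beta N}\psi\|^2\le\frac1{1-\mu(e^{2\beta}-1)}.\tag{3}$$

**Theorem 2.** *Let $V\in V(m)$ and let $\psi$ be any ground state. There are $\beta,\delta,D>0$ such that*
$$\|e^{\beta N}\psi(x)\|_{\mathcal F}\le D\,e^{-\delta|x|^{m+1}}\quad\text{for a.e. }x.$$

Since $\sup_l l^se^{-\beta l}<\infty$, these theorems give (a) and (b), with $\delta$ independent of $s$. Integrating in $x$ gives $\psi\in D(e^{\delta'|x|^{m+1}}\otimes N^s)$ for all $\delta'<\delta$, which contains [H1, Corollary 1.11]. Inequality (3) answers Hiroshima's question. His two additional hypotheses are not needed. In particular, confining potentials such as $|x|^2$, which are not $\Delta$-bounded, are covered.

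**Why the proof is shorter.** Like [H1], we estimate $a(k_1)\cdots a(k_n)\psi$ by a pull-through formula. The naive estimate costs a factor $|g|/\omega$ per photon, and this factor need not be square integrable.

In [H1] the singularity is removed by an operator-valued gauge transformation, at the price of a factor $|x|$ per photon. The induction then needs joint bounds on powers of $|x|$ and $N$ at every step. These come from a functional integral for $e^{-tH}$ and estimates on stochastic integrals. That proof also quotes the first-moment bound, the pointwise decay of $\psi$, and the fact that $\psi\in D(H_f^n)$ for all $n$.

None of this is used here. Lemma 3 below improves $|g|/\omega$ to $h$ with no factor $|x|$, and Theorem 1 reduces to a numerical recursion. Theorem 2 then follows from a standard Agmon estimate and a Sobolev inequality applied in each photon sector.

### 1.4 Two quoted facts

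Beyond textbook analysis, we use two facts. Neither concerns ground states or the photon number.

**(F1) The domain of $H$.** *Under the standing assumptions, $H$ is self-adjoint and bounded below, with domain*
$$\mathcal D=D(H_p)\cap D(H_f)=D(H_p+H_f).$$

For the potentials of [H1], this is the self-adjointness theorem [H2] that defines the model there; see [HH1] for a commutator proof. The version stated here is the main theorem of Matte [M], specialized to $\mathbb R^3$ with no spin and no classical magnetic field.

**(F2) A scalar Sobolev inequality** (used only for Theorem 2). *If $V_-$ is in the Kato class and $V_+$ is locally in the Kato class, then $(H_p+b)^{-\alpha}$ is bounded from $L^2(\mathbb R^3)$ to $L^\infty(\mathbb R^3)$ for $\alpha>3/4$ and $b$ large* [S, §B.2].

Taking $\alpha=7/8$ and using the spectral theorem gives
$$\|\phi\|_\infty\le C\|\phi\|^{1/8}\|(H_p+b)\phi\|^{7/8},\qquad\phi\in D(H_p).\tag{4}$$
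When $D(H_p)=D(\Delta)$, as in [H1], this is just the embedding $H^{7/4}(\mathbb R^3)\subset L^\infty$.

## 2. The boost inequality

For $u\in\mathcal Q$ let
$$\mathcal E[u]=\tfrac12\|vu\|^2+\|H_f^{1/2}u\|^2+\int(V-E)\|u(x)\|_{\mathcal F}^2\,dx\ \ge\ 0$$
be the form of $H-E$. For $\lambda>0$ define
$$\|u\|_\lambda^2=\|u\|^2+\lambda^{-1}\mathcal E[u].$$
These norms decrease as $\lambda$ increases, and a ground state has $\|\psi\|_\lambda=1$ for every $\lambda$.

**Lemma 3.** *If $w,u\in\mathcal Q$ and $0<\omega(k)\le\lambda$, then*
$$|\langle w,G(k)\cdot v\,u\rangle|\le\sqrt{\lambda\,\omega(k)}\;h(k)\,\|w\|_\lambda\|u\|_\lambda.$$

*Proof.* For $\xi\in\mathbb R^3$, multiplication by $e^{i\xi\cdot x}$ preserves $\mathcal Q$ and shifts $v$ by $\xi$. Hence
$$0\le\mathcal E[e^{i\xi\cdot x}u]=\mathcal E[u]+\langle u,\xi\cdot v\,u\rangle+\tfrac12|\xi|^2\|u\|^2.\tag{5}$$
Using both $\xi$ and $-\xi$, we get
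$$|\langle u,\xi\cdot v\,u\rangle|\le\mathcal E[u]+\tfrac12|\xi|^2\|u\|^2.\tag{6}$$

First take $\xi=\sqrt{2\lambda}\,\varepsilon(k)$. Then (6) reads $|\langle u,\varepsilon\cdot v\,u\rangle|\le\sqrt{\lambda/2}\,\|u\|_\lambda^2$. Since $\varepsilon\cdot v$ is symmetric, polarization gives
$$|\langle w,\varepsilon\cdot v\,u\rangle|\le\sqrt{\lambda/2}\,\|w\|_\lambda\|u\|_\lambda.$$

Next take $\xi=k$. Then (5) and (6) give $\mathcal E[e^{ik\cdot x}w]\le2\mathcal E[w]+\omega^2\|w\|^2$. Since $\omega^2/\lambda\le\omega$,
$$\|e^{ik\cdot x}w\|_\lambda^2\le2(1+\omega)\|w\|_\lambda^2.$$

Combining the two bounds,
$$|\langle w,G\cdot v\,u\rangle|=|g|\,|\langle e^{ik\cdot x}w,\varepsilon\cdot v\,u\rangle|\le|g|\sqrt{\lambda(1+\omega)}\,\|w\|_\lambda\|u\|_\lambda.$$
This is the claim, because $|g|\sqrt{1+\omega}=\sqrt\omega\,h$. ∎

The boost (5) is classical. It underlies Bloch's theorem on ground state currents [B] and the Thomas–Reiche–Kuhn sum rule. What matters here is that (6) holds for every vector in $\mathcal Q$, so it can be used at each step of an induction.

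## 3. The pull-through formula

Higher-order pull-through formulas are standard; see [Fr, DP]. We prove the one we need. To avoid domain problems, we let operators act on sequences that need not be square summable. This device is used by Dam and Møller and in [DH, Appendix D].

For any sequence $u=(u^{(l)})_{l\ge0}$ with $u^{(l)}\in\mathcal H_l$, set $\|u\|^2=\sum_l\|u^{(l)}\|^2\in[0,\infty]$ and
$$(a(k)u)^{(l)}=\sqrt{l+1}\;u^{(l+1)}(k,\cdot).$$
For almost every $k$, this is again such a sequence. By symmetry and Tonelli's theorem,
$$\int\omega(k)\|a(k)u\|^2dk=\|H_f^{1/2}u\|^2,\tag{7}$$
$$\frac1{n!}\int\|a(k_1)\cdots a(k_n)u\|^2\,dk_1\cdots dk_n=\sum_l\binom ln\|u^{(l)}\|^2.\tag{8}$$

Since $g\in L^2(X)$, each component of $A$ maps $\mathcal H_l$ boundedly into $\mathcal H_{l-1}\oplus\mathcal H_{l+1}$. So $A$ acts on all sequences by its usual formula,
$$(Au)^{(l)}(k_1,\dots,k_l)=\sqrt{l+1}\int\overline{G(k)}\,u^{(l+1)}(k,k_1,\dots,k_l)\,dk+\frac1{\sqrt l}\sum_{j=1}^lG(k_j)\,u^{(l-1)}\big((k_i)_{i\ne j}\big),$$
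where the last term is absent for $l=0$.

Call a sequence *finite* if it has finitely many nonzero components. Because $k\cdot\varepsilon(k)=0$, on finite vectors in $\mathcal D$ we have
$$H=H_p+H_f-A\cdot p+\tfrac12A^2.\tag{9}$$
Let $\widehat{\mathcal D}$ be the space of sequences all of whose components lie in $\mathcal D$. The right side of (9) changes the photon number by at most two. It therefore defines a sequence $Hu$ for each $u\in\widehat{\mathcal D}$. The sequence $vu$ is defined in the same way.

For $u\in\widehat{\mathcal D}$ and finite $w\in\mathcal D$ we have $\langle Hw,u\rangle=\langle w,Hu\rangle$, since both sides involve only finitely many components of $u$. Such $w$ form a core for $H_p+H_f$. By (F1) and the closed graph theorem, they also form a core for $H$. Since $H$ is self-adjoint, the two meanings of $Hu$ agree on $\mathcal D$, and
$$u\in\widehat{\mathcal D},\quad\|u\|<\infty,\quad\|Hu\|<\infty\quad\Longrightarrow\quad u\in\mathcal D.\tag{10}$$

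The operation $a(k)$ only freezes one photon variable. So for $u\in\widehat{\mathcal D}$ and almost every $k$, Fubini's theorem shows that $a(k)u\in\widehat{\mathcal D}$, and that $a(k)$ commutes with $H_p$, with $p$ and with bounded functions of $x$. The explicit formulas for $H_f$ and $A$ give
$$a(k)H_f=(H_f+\omega(k))\,a(k),\qquad a(k)A=A\,a(k)+G(k).$$
With (9), we conclude that for $u\in\widehat{\mathcal D}$ and almost every $k$,
$$\begin{aligned}a(k)\,vu&=v\,a(k)u-G(k)u,\\ a(k)\,Hu&=(H+\omega(k))\,a(k)u-G(k)\cdot v\,u.\end{aligned}\tag{11}$$

Now let $\psi$ be a ground state. Write $\omega_j,G_j,h_j$ for the values of $\omega,G,h$ at $k_j$. For a finite index set $I$ put
$$\psi_I=\prod_{j\in I}a(k_j)\,\psi,\qquad\omega_I=\sum_{j\in I}\omega_j.$$
Each component of $\psi_I$ is a section of a fixed $L^2$ function. So "almost every $(k_j)_{j\in I}$" may be read either jointly or one variable at a time.

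**Lemma 4.** *For almost every $(k_j)_{j\in I}$, we have $\psi_I\in\mathcal D$ and*
$$(H-E+\omega_I)\psi_I=\sum_{j\in I}G_j\cdot v\,\psi_{I\setminus\{j\}}-\sum_{\substack{i,j\in I\\ i<j}}G_i\cdot G_j\,\psi_{I\setminus\{i,j\}}.\tag{12}$$

*Proof.* We use induction on $|I|$. For $I=\emptyset$, (12) is the eigenvalue equation.

Let $I=J\cup\{n\}$ with $n\notin J$. Apply $a(k_n)$ to (12) for $J$ and use (11). The commutator on the left is $\omega_n\psi_I-G_n\cdot v\,\psi_J$. The commutators on the right are $-G_j\cdot G_n\,\psi_{J\setminus\{j\}}$ for $j\in J$. This gives (12) for $I$ as an identity of sequences, with $\psi_I\in\widehat{\mathcal D}$.

By the induction hypothesis, the right side of (12) lies in $\mathcal H$. Also $\psi_J\in D(H_f^{1/2})$, so (7) shows that $\psi_I=a(k_n)\psi_J\in\mathcal H$ for almost every $k_n$. Now (10) gives $\psi_I\in\mathcal D$. ∎

## 4. Proof of Theorem 1

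Put $c_n=\sqrt{2^nn!}$. We show by induction on $n=|I|$ that, almost everywhere,
$$\|\psi_I\|_\lambda\le c_n\prod_{j\in I}h_j\qquad\text{for all }\lambda>0\text{ with }\lambda\ge\omega_I.\tag{13}$$

For $n=0$ both sides equal $1$. For $n\ge1$ it suffices, by monotonicity, to treat $\lambda=\omega_I$.

Take the inner product of (12) with $\psi_I$. The left side becomes $\lambda\|\psi_I\|_\lambda^2$. On the right, use Lemma 3 and the bound $|G_i\cdot G_j|\le\sqrt{\omega_i\omega_j}\,h_ih_j$. If $\psi_I=0$ there is nothing to prove. Otherwise, division by $\lambda\|\psi_I\|_\lambda$ gives
$$\|\psi_I\|_\lambda\le\sum_{j}\sqrt{\frac{\omega_j}\lambda}\;h_j\,\|\psi_{I\setminus\{j\}}\|_\lambda+\sum_{i<j}\frac{\sqrt{\omega_i\omega_j}}\lambda\,h_ih_j\,\|\psi_{I\setminus\{i,j\}}\|_\lambda.$$
Since $\sum_j\omega_j=\lambda$, we have
$$\sum_j\sqrt{\frac{\omega_j}{\lambda}}\le\sqrt n,\qquad\sum_{i<j}\frac{\sqrt{\omega_i\omega_j}}\lambda\le\sum_{i<j}\frac{\omega_i+\omega_j}{2\lambda}=\frac{n-1}2.$$
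The induction hypothesis applies to every proper subset of $I$ with this same $\lambda$. So (13) follows from
$$\sqrt n\,c_{n-1}+\frac{n-1}2\,c_{n-2}\le\Big(\frac1{\sqrt2}+\frac14\Big)c_n\le c_n,$$
where the second term is absent for $n=1$. This proves (2).

By (2) and (8), $\sum_l\binom ln\|\psi^{(l)}\|^2\le\mu^n$. With $t=e^{2\beta}-1$, the binomial theorem gives
$$\|e^{\beta N}\psi\|^2=\sum_l(1+t)^l\|\psi^{(l)}\|^2=\sum_nt^n\sum_l\binom ln\|\psi^{(l)}\|^2\le\sum_n(t\mu)^n.$$
This is (3). ∎

## 5. Proof of Theorem 2

We first need decay of $\psi$ itself in the $L^2$ sense. This is well known (compare [GLL, §6]), and [H1] quotes a stronger, pointwise version. For completeness we give the standard argument, which is due to Agmon [A].

**Lemma 5.** *If $V\in V(m)$, then $e^{\kappa|x|^{m+1}}\psi\in\mathcal H$ for some $\kappa>0$.*

*Proof.* Let $\rho(x)=\|\psi(x)\|_{\mathcal F}$, and let $f\ge0$ be a bounded Lipschitz function of $x$. Testing $(H-E)\psi=0$ against $f^2\psi\in\mathcal Q$ and taking real parts gives
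$$\mathcal E[f\psi]=\tfrac12\int|\nabla f|^2\rho^2.$$
Since $A(x)$ is symmetric, every $u\in\mathcal Q$ satisfies $\|u\|_{\mathcal F}\,\nabla\|u\|_{\mathcal F}=\operatorname{Re}\langle u,ivu\rangle_{\mathcal F}$ almost everywhere. This gives the diamagnetic inequality $\big|\nabla\|u\|_{\mathcal F}\big|\le\|vu\|_{\mathcal F}$. Dropping $H_f\ge0$, we obtain
$$\tfrac12\int|\nabla(f\rho)|^2+\int(Z+W-E)f^2\rho^2\le\tfrac12\int|\nabla f|^2\rho^2.\tag{14}$$

Choose $c>0$ and $R\ge1$ such that $Z-E\ge3c|x|^{2m}$ for $|x|\ge R$. The function $W_1=|W|\,1_{\{|W|>c\}}$ lies in $L^{3/2}$, and $W\ge-c-W_1$. By the Hölder and Sobolev inequalities, we can enlarge $R$ so that $\int W_1|\phi|^2\le\frac12\int|\nabla\phi|^2$ for all $\phi\in H^1$ vanishing on $\{|x|\le R\}$. If $f$ vanishes on this ball, (14) gives
$$2c\int|x|^{2m}f^2\rho^2\le\tfrac12\int|\nabla f|^2\rho^2<\infty.$$

Take $\kappa=\sqrt c/(m+1)$ and, for $L>0$,
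$$f(x)=\min\{1,(|x|-R)_+\}\,\exp\big(\min\{\kappa|x|^{m+1},L\}\big).$$
Then $\frac12|\nabla f|^2\le c|x|^{2m}f^2+e^{2\kappa(R+1)^{m+1}}$. Hence $c\int f^2\rho^2\le e^{2\kappa(R+1)^{m+1}}$. Let $L\to\infty$ and use monotone convergence. ∎

*Proof of Theorem 2.* Below, $C$ denotes constants independent of $x$, $y$ and $l$.

Let $u\in\mathcal D$. Apply (4) to $x\mapsto\langle\Phi,u(x)\rangle_{\mathcal F}$, for $\Phi$ in a countable dense subset of the unit sphere of $\mathcal F$. This gives
$$\|u(x)\|_{\mathcal F}\le C\|u\|^{1/8}\|(H_p+b)u\|^{7/8}\quad\text{for a.e. }x.\tag{15}$$

Fix a smooth function $0\le\eta\le1$ that equals $1$ on $\{|x|\le1\}$ and vanishes outside $\{|x|\le2\}$. For $y\in\mathbb Z^3$ put $\eta_y=\eta(\cdot-y)$. We apply (15) to $u=\eta_y\psi^{(l)}$.

Since $H_p$ preserves photon number and $\psi\in\mathcal D$,
$$\|(H_p+b)u\|\le\big\|\eta_y(H_p+b)\psi-\nabla\eta_y\cdot\nabla\psi-\tfrac12(\Delta\eta_y)\psi\big\|\le C.$$

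We bound $\|u\|$ in two ways. By Theorem 1, there is $\beta_0>0$ with
$$\|u\|\le\|\psi^{(l)}\|\le Ce^{-\beta_0l}.$$
If $|x-y|\le1$ and $z\in\operatorname{supp}\eta_y$, then $|x|^{m+1}\le2^m(|z|^{m+1}+3^{m+1})$. So for such $x$, Lemma 5 gives
$$\|u\|\le\|\eta_y\psi\|\le Ce^{-2^{-m}\kappa|x|^{m+1}}.$$

Insert the geometric mean of these two bounds into (15). The unit balls centred at the points of $\mathbb Z^3$ cover $\mathbb R^3$. Hence, for almost every $x$ and all $l$,
$$\|\psi^{(l)}(x)\|_{\mathcal F}\le C\,e^{-\beta_0l/16}\,e^{-\delta|x|^{m+1}},\qquad\delta=2^{-m-4}\kappa.$$
Multiply by $e^{\beta l}$ with $\beta=\beta_0/32$, square, and sum over $l$. ∎
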